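\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title[An arithmetic form of the Dahmen--Beukers formula]{An arithmetic form of the Dahmen--Beukers formula:\\ the Galois action on integral Lam\'e equations with finite monodromy}
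\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Dahmen--Beukers formula, proved by Chen, Kuo and Lin, gives the number $L_n(N)$ of Lam\'e equations of integer index $n$ with dihedral monodromy of order $2N$. We prove that for every $n\ge1$ and every $N\ge\exp((2n)^C)$, with $C$ absolute, the absolute Galois group of $\Q$ permutes these equations through the alternating or the symmetric group, and through the symmetric group if $4\nmid N$. In particular, the $j$-invariant of each of them has degree exactly $L_n(N)$. We also extend the vanishing order formula of Chen, Kuo and Lin to characteristic $p$, for all $n\ge1$, all $N\ge3$ and all primes $p>2n$ not dividing $N$. This extension describes the inertia groups. We pass from them to the Galois group by the arithmetic Hodge index theorem on $X_1(N)$ and by Hecke correspondences.
\end{abstract}
\maketitle
\tableofcontents

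\section{Introduction}

Our aim is to show that, for large $N$, the number in the Dahmen--Beukers formula is the degree of a number field whose Galois closure is essentially as large as possible. Let $n\ge1$ and $N\ge3$. Let $L_n(N)$ count the Lam\'e equations
\begin{equation}\label{alg}
p(x)y''+\tfrac12p'(x)y'-(n(n+1)x+B)y=0,\qquad p(x)=4x^3-g_2x-g_3,
\end{equation}
with dihedral monodromy group $D_N$ of order $2N$, up to scaling of $x$. Chen, Kuo and Lin \cite{CKL} proved the formula
\begin{equation}\label{DB}
L_n(N)=\frac12\Big(\frac{n(n+1)\Psi(N)}{24}-a_n\phi(N)-b_n\phi(\tfrac N2)\Big)+\frac23\varepsilon_n(N),
\end{equation}
conjectured by Dahmen and Beukers \cite{Da1}. Here $\Psi(N)$ is the size of the set $\mathcal Q(N)\subset[0,1)^2$ of points of exact order $N$ modulo $\Z^2$, and $\phi$ is Euler's function, extended by zero to non-integers. Further, $a_{2k}=a_{2k+1}=k(k+1)/2$ and $b_{2k}=b_{2k-1}=k^2$, while $\varepsilon_n(N)$ is $1$ if $N=3$ and $3\mid n-1$, and is $0$ otherwise.

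Their proof uses the pre-modular form $Z^{(n)}_{r,s}(\tau)$ of Lin and Wang \cite{LW}, of weight $k_n:=n(n+1)/2$, and the modular form
\[
M_{n,N}(\tau)=\prod_{(r,s)\in\mathcal Q(N)}Z^{(n)}_{r,s}(\tau).
\]
For $N>3$ this is a constant multiple of $\Delta^{k_n\Psi(N)/12}\ell_{n,N}(j)^2$, where $\ell_{n,N}$ is the monic polynomial whose roots are the $j$-invariants of the equations being counted \cite[Corollary 1.4]{CKL}. Thus \eqref{DB} computes $\deg\ell_{n,N}$. We strengthen it as follows.

\begin{theorem}\label{main}
There is an absolute, effectively computable constant $C$ with the following property. For every $n\ge1$ and every $N\ge\exp((2n)^C)$, the polynomial $\ell_{n,N}$ is irreducible over $\Q$, and its Galois group contains the alternating group of degree $L_n(N)$. If $4\nmid N$, the Galois group is the full symmetric group.
\end{theorem}

We write $\wp,\zeta,\sigma$ for the Weierstrass functions of $\Lambda_\tau=\Z+\Z\tau$ and $\eta_1,\eta_2$ for the quasi-periods. We put $\Delta=g_2^3-27g_3^2$ and $q=e^{2\pi i\tau}$. All estimates are uniform in $n$: \emph{the symbols $A\ll B$ and $A=O(B)$ mean $|A|\le(2n)^{C}B$ with $C$ absolute, and ``$N$ is large'' means $\log N\ge(2n)^C$ for a sufficiently large absolute $C$.} We set $\delta=(\log N)^{-1/4}$.

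\subsection{Integral Lam\'e equations and the irreducibility conjecture}
Dahmen \cite{Da2} counted these equations by projective monodromy, using dessins d'enfants. After \cite{CKL}, Chou, Wang and Wu \cite{CWW} gave a proof of \eqref{DB} by spherical geometry and also counted equations of non-integral index. These works do not determine which equations are Galois conjugate.

For $n=1$, Zapponi proved that only finitely many of the equations have a field of moduli of bounded degree \cite{Za1}, and he described those with bad reduction \cite{Za2}. Chen, Kuo, Lin and Wang conjectured that $\ell_{1,N}$ is irreducible, and observed that this would make the corresponding $\tau$ transcendental; see \cite{CKLW} and \cite[\S1.2]{CKL}. For large $N$, Theorem \ref{main} gives irreducibility for every index $n$, and also determines the Galois group up to index two.

\begin{corollary}\label{cor}
Let $N$ be large. The $L_n(N)$ tori $\C/\Lambda_\tau$ attached to these equations are pairwise non-isogenous. For each of them, $j(\tau)$ has degree $L_n(N)$ and logarithmic Weil height $(12+O(\delta))\log N$, it is not an algebraic integer, and $\tau$ is transcendental.
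\end{corollary}

\begin{remark}
Some condition on $N$ is necessary. Of the $L_7(3)=4$ equations with $(n,N)=(7,3)$, one is the rational equation with $g_2=B=0$. We do not settle irreducibility for $3<N<\exp((2n)^C)$, so the conjecture of \cite{CKLW} remains open for finitely many $N$. When $4\mid N$ we do not decide between the two groups.
\end{remark}

\subsection{The Dahmen--Beukers formula modulo $p$}
The main theorem of \cite{CKL} is the following equivalent form of \eqref{DB}.

\medskip
\noindent\textbf{Theorem A.} \cite[Theorem 1.1]{CKL} \emph{The order of $M_{n,N}$ at infinity is $a_n\phi(N)+b_n\phi(N/2)$.}
\medskip

When this order jumps modulo $p$, some zeros of $M_{n,N}$ are $p$-adically close to the cusp. We determine the jump, with no assumption on the size of $N$. Put
\[
\mathcal E_p=\{(c,b)\in\Z^2:\ 1\le c\le n,\ 0<2b<cN,\ p\mid cN-2b\},
\]
and write $g=\gcd(b,N)$ for such a pair.

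\begin{theorem}\label{modp}
Let $n\ge1$ and $N\ge3$, and let $p>2n$ be a prime not dividing $N$.
\begin{itemize}
\item[(1)] The $q$-expansion of $(2\pi i)^{-k_n\Psi(N)}M_{n,N}$ has $p$-integral rational coefficients. Its reduction modulo $p$ has order
\[
a_n\phi(N)+b_n\phi(\tfrac N2)+2\sum_{(c,b)\in\mathcal E_p}\frac{b\,\phi(g)}{g}.
\]
\item[(2)] Fix an embedding $\overline\Q\to\overline\Q_p$. The equations with $\ord_pj<0$ fall into disjoint sets indexed by $\mathcal E_p$. The set indexed by $(c,b)$ has $b\phi(g)/g$ elements, each with
\[
\ord_pj=-\frac Nb\,\ord_p(cN-2b).
\]
\end{itemize}
\end{theorem}

For $p>nN$ the set $\mathcal E_p$ is empty, and we recover Theorem A. For $n=1$, part (2) is due to Zapponi \cite[Theorem 5.1]{Za2}, and we follow his use of Tate curves.

\subsection{The arithmetic Hodge index theorem}
We regard the equations as points of $X_1(N)$. At a prime of bad reduction they gather near the cusps in clusters, and most clusters are single inertia orbits. Suppose that the points could be split into two parts without splitting such a cluster. We show that a degree zero combination of the parts would have positive arithmetic self-intersection, against the theorem of Faltings and Hriljac \cite{Fa2,Hr}. The use of that theorem to prove connectedness is modelled on Bost \cite{Bo1}. For $n\ge3$ several clusters can approach the same cusp, and positivity then rests on a small gain in a quadratic form (Lemma \ref{quad}).

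This gives transitivity, and it excludes systems of imprimitivity with few blocks. To exclude systems with many blocks, we apply the Hodge index theorem to a union of Hecke translates of one block, in the spirit of the amplification method \cite{IS}. The height estimates needed for both arguments come from the positivity method of Hindry--Silverman \cite{HS} and Elkies (see \cite{BP}).

In \S\ref{s2} we write the pre-modular form as a determinant and prove Theorem \ref{modp}. In \S\ref{s3} we deduce Theorem \ref{main} from two global statements, Theorems \ref{conn} and \ref{big}. Heights are studied in \S\ref{s4}, and the two statements are proved in \S\ref{s5}. Appendix \ref{app} contains a local construction of discs.

\section{The pre-modular form and its reduction modulo $p$}\label{s2}

\subsection{A determinant}
Let $(r,s)\in\C^2$ and $a=r+s\tau$, with $2a\notin\Lambda_\tau$. Abbreviate $Z=\zeta(a)-r\eta_1-s\eta_2$, $\wp=\wp(a)$ and $\wp'=\wp'(a)$. Then $g_3=4\wp^3-g_2\wp-\wp'^2$. Define $F_k$ by
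\[
\Phi(z)=\frac{\sigma(z+a)}{\sigma(z)\sigma(a)}e^{-(r\eta_1+s\eta_2)z}=\frac1z+\sum_{k\ge0}F_{k+1}\frac{z^k}{k!}.
\]
We have $\sigma(z)\Phi(z)=\exp(Zz-\sum_{k\ge2}\wp^{(k-2)}(a)z^k/k!)$. Hence $F_k\in\Q[Z,\wp,\wp',g_2]$ has weight $k$, where the variables have weights $1,2,3,4$, and its leading term in $Z$ is $Z^k/k$. Put
\[
I_n=\{n-1,n-3,\dots\}\cap\Z_{\ge0},\qquad H=\det(F_{i+j+1})_{i,j\in I_n}.
\]
Then $H$ has weight $k_n$ and leading term $\gamma Z^{k_n}$, where $\gamma=\det(1/(i+j+1))$. By Cauchy's formula, $\gamma$ is a $p$-adic unit for $p>2n$. Related Hankel determinants occur for Painlev\'e VI; see, e.g., \cite{DLR}.

On forms of weight $k$ let $\partial=2\pi i\,d/d\tau+k\eta_1$, with $(r,s)$ held fixed. The classical differentiation formulas read
\begin{equation}\label{der}
\begin{gathered}
\partial Z=-\wp Z-\tfrac12\wp',\qquad \partial\wp=\wp'Z+2\wp^2-\tfrac13g_2,\\
\partial\wp'=(6\wp^2-\tfrac12g_2)Z+3\wp\wp',\qquad\partial g_2=6g_3,\qquad\partial g_3=\tfrac13g_2^2.
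\end{gathered}
\end{equation}

Let $V$ be the space of meromorphic functions which have poles only in $\Lambda_\tau$ and have the same multipliers $e^{2\pi is}$, $e^{-2\pi ir}$ as $\Phi$. The derivatives of $\Phi$ form a basis of $V$.

\begin{lemma}\label{det}
The equation $\psi''=(n(n+1)\wp(z)+B)\psi$ has a non-zero solution in $V$ for some $B$ if and only if $H=0$. In that case $B$ is unique and $\partial H\ne0$. Moreover, $H=\gamma Z^{(n)}_{r,s}(\tau)$.
\end{lemma}

For real $(r,s)$, the simplicity of the zeros is \cite[Theorem 3.1]{CKL}. We need it for complex $(r,s)$ as well.

\begin{proof}
\textbf{Step 1.} Put $\psi^-(z)=(-1)^n\psi(-z)$. A kernel vector of the matrix $(F_{i+j+1})$ is the same as a function $\psi=\sum_{i\in I_n}c_i\Phi^{(i)}$ with $\psi-\psi^-=O(z^{n+1})$. A solution of the Lam\'e equation in $V$ has this form, because the local solutions are $z^{-n}$ and $z^{n+1}$ times even series.

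Conversely, let $\psi\ne0$ have this form. The multipliers of $\psi$ and $\psi^-$ are mutually inverse and different, so their Wronskian is a non-zero elliptic function. It is holomorphic at $0$, hence constant. This forces $\psi$ to have a pole of order exactly $n$, and its coefficient $A$ of $z^{n+1}$ to be non-zero. So the kernel is a line. The function $\psi''/\psi=(\psi^-)''/\psi^-$ is even, elliptic and holomorphic off $\Lambda_\tau$. It therefore equals $n(n+1)\wp(z)+B$.

\textbf{Step 2.} Suppose that $H$ has a multiple zero at $\tau_0$. A column of the adjugate matrix gives a holomorphic family $\psi_\tau=z^{-n}+\cdots$ whose coefficients of $z^k$, $k\in I_n$, are $O((\tau-\tau_0)^2)$. By Legendre's relation,
\[
\varphi=2\pi i\,\partial_\tau\psi_\tau-(\zeta(z)-\eta_1z)\psi_\tau'
\]
lies in $V$. At $\tau_0$, the part of $\varphi$ with the parity of $n$ begins with $nz^{-n-2}$, and the other part begins with $-(n+1)Az^{n-1}$. So the elliptic function $\varphi\psi^-$ has residue $-(2n+1)A\ne0$ at its only pole, which is impossible.

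\textbf{Step 3.} By \cite{LW} (see \cite[\S2.1]{CKL}), $Z^{(n)}_{r,s}$ is monic of degree $k_n$ in $Z$. For generic $(a,\tau)$ its roots are distinct, and they are values of $Z$ for which a solution in $V$ exists. Step 1 now gives $H=\gamma Z^{(n)}_{r,s}$.
\end{proof}

Equation \eqref{alg} has monodromy $D_N$ exactly when its elliptic form has a solution in $V$ with $(r,s)\in\mathcal Q(N)$, and this pair is unique up to sign \cite[\S2.1]{CKL}. For such pairs,
\begin{equation}\label{slope}
NZ=-\sum_{k=1}^{N-2}\chi(ka),\qquad \chi(z):=\zeta(z+a)-\zeta(z)-\zeta(a).
\end{equation}
Here $\chi(z)$ is half the slope of the chord through $z$ and $a$, and
\begin{equation}\label{add}
\chi(z)^2=\wp(z+a)+\wp(z)+\wp(a).
\end{equation}
So $Z$ and $H$ are modular forms over $\Q$ on the moduli curve $Y_1(N)$ of pairs $(E,P)$ with $P$ of exact order $N$. Lemma \ref{det} identifies our equations, compatibly with the Galois action, with the set
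\[
\cZ=\{x\in Y_1(N)(\overline\Q):H(x)=0\},\qquad d:=\#\cZ=L_n(N).
\]

\subsection{Expansion at infinity}
For a linear functional $\cL$ on even polynomials in $X$, put $\cH(\cL)=\det(\cL(X^{i+j}))_{i,j\in I_n}$. Let $\ev_u$ be evaluation at $u$. Let $\cL_s(X^k)=B_{k+1}(s)/(k+1)$, where $B_k$ is the Bernoulli polynomial.

Take $(r,s)\in\mathcal Q(N)$ and $\xi=e^{2\pi ir}$. Put $\epsilon_k=1$ for $k\ge0$, $\epsilon_k=-1$ for $k<0$, and $W_k=\xi^{\epsilon_k}q^{|s+k|}$. Kronecker's expansion \cite{We} is
\[
\frac{\Phi(z)}{2\pi i}=\frac{e^{2\pi isz}}{e^{2\pi iz}-1}-\sum_{k\in\Z}\frac{\epsilon_kW_k}{1-W_k}e^{2\pi i(s+k)z}.
\]
It gives
\begin{equation}\label{qexp}
\Theta_{r,s}:=(2\pi i)^{-k_n}H=\cH\Big(\cL_s-\sum_{k\in\Z}\frac{\epsilon_kW_k}{1-W_k}\ev_{s+k}\Big).
\end{equation}
This series is also the value of $H$ on the $p$-adic Tate curve $\mathbb G_m/q^\Z$, with the point $\xi q^s$ and the canonical differential.

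For $c\ge1$, let $m(c)=m(2-c)$ be the number of terms of $c,c+2,c+4,\dots$ which are at most $n$. The next formula is equivalent to \cite[Theorem 5.5]{CKL}. We prove it by a rank argument that will be used again.

\begin{lemma}\label{const}
$\cH(\cL_s)=\gamma\prod_{c=2-n}^n(s-c/2)^{m(c)}$.
\end{lemma}

\begin{proof}
We have $\cL_{s+1}=\cL_s+\ev_s$, $\cL_{1/2}=0$ and $\cL_1=\frac12\ev_0$. So for $1\le c\le n$, the functional $\cL_{c/2}$ is a combination of the $\ev_{c/2-k}$ with $1\le k\le c/2$. Each $\ev_u$ has a matrix of rank at most one, and $\ev_0$ has the zero matrix when $n$ is even. As $\#I_n=\lceil n/2\rceil$, every such combination has corank at least $m(c)$. Hence $(s-c/2)^{m(c)}$ divides $\cH(\cL_s)$. The relation $\cL_{1-s}=-\cL_s$ gives the remaining factors, and $\sum_cm(c)=k_n$ is the degree.
\end{proof}

\begin{proposition}\label{newton}
Let $p>2n$, $p\nmid N$, and let $w$ be the denominator of $s$. Then $\Theta_{r,s}$ is a power series in $t=q^{1/w}$ over $\Z_p[\bmu_N]$, and the following hold.
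\begin{itemize}
\item[(1)] If $s=0$ or $s=\frac12$, it is a unit times $q^{a_n}$ or $q^{b_n/2}$, respectively.
\item[(2)] If $2s\notin\Z$ and $2s\not\equiv c\pmod p$ for $2-n\le c\le n$, it is a unit.
\item[(3)] Let $2s\notin\Z$, $2s<c\le n$ and $\mu=\ord_p(c-2s)>0$. Then its zeros in $|t|<1$ form $m(c)$ groups, indexed by $0\le l<m(c)$. Group $l$ has $f_l=w(s+l)$ elements, each with $\ord_pt=\mu/f_l$. Their quotients by any one of them reduce to $f_l$ distinct $f_l$-th roots of unity.
\end{itemize}
\end{proposition}

\begin{proof}
Integrality is clear from \eqref{qexp}, and (2) follows from Lemma \ref{const}.

(1) Here $\xi^2\ne1$. The functional in \eqref{qexp} is $\sum_{u\in s+\Z_{\ge0}}\beta_u\ev_u$, where
\[
\beta_0=-\frac{1+\xi}{2(1-\xi)},\qquad\beta_u=\frac{(\xi^{-1}-\xi)q^u}{(1-\xi q^u)(1-\xi^{-1}q^u)}\quad(u>0).
\]
By the Cauchy--Binet formula, $\Theta_{r,s}=\sum_U\det(u^i)_{u\in U,i\in I_n}^2\prod_{u\in U}\beta_u$, summed over sets $U$ of size $\lceil n/2\rceil$. The lowest term comes from the smallest values of $u$, with $u=0$ omitted when $n$ is even. Its coefficient is a unit by Vandermonde's formula. Its exponent $\sum u$ is $a_n$ or $b_n/2$.

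(3) The determinant is affine in the coefficient of each $\ev_{s+k}$. Therefore
\begin{equation}\label{theta}
\Theta_{r,s}\prod_{k}(1-W_k)=\sum_{U}A_U(s)\prod_{k\in U}(-W_k),\qquad A_U(s)=\cH\Big(\cL_s+\sum_{k\in U}\epsilon_k\ev_{s+k}\Big),
\end{equation}
where $U$ runs over the finite subsets of $\Z$. Each $A_U$ is a polynomial with $p$-integral coefficients. Write $m=m(c)$.

Let $U_\rho=\{0,\dots,\rho-1\}$ for $0\le\rho\le m$. Then $A_{U_\rho}(s)=\cH(\cL_{s+\rho})$. By Lemma \ref{const} and $p>2n$, its valuation is exactly $\mu(m-\rho)$. The corresponding term has $q$-degree $\sum_{l<\rho}(s+l)$.

For any other $U$, let $\rho$ be the number of $l\ge0$ such that $l\in U$ or $-c-l\in U$. When $s$ is replaced by $c/2$, the set $U$ adds only $\rho$ new functionals $\ev_{c/2+l}$ to those in the proof of Lemma \ref{const}. So the corank is at least $m-\rho$, and $\ord_pA_U(s)\ge\mu(m-\rho')$ with $\rho'=\min(\rho,m)$. Since $|s-c-l|>s+l$, this term has strictly larger degree than the term of $U_{\rho'}$.

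Thus the descending part of the Newton polygon in $t$ has the terms $U_0,\dots,U_m$ as its vertices, and it contains no other terms. Its sides have lengths $f_l$ and height $\mu$, and their residual polynomials are binomials. Finally $p\nmid f_l$, because $2(s+l)\equiv c+2l\pmod p$ and $1\le c+2l\le n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{modp}]
Let $2s\notin\Z$. At most one $c\in[2-n,n]$ satisfies $2s\equiv c\pmod p$. If there is one, exactly one of the pairs $(s,c)$ and $(1-s,2-c)$ is as in Proposition \ref{newton}(3). The assignment
\[
(s,c,l)\longmapsto(c+2l,\ b),\qquad b=N(s+l),
\]
is a bijection from the triples occurring there onto $\mathcal E_p$. Under it, $w=N/g$, $f_l=b/g$, and $\mu$ is the valuation in the theorem.

Given $s$, there are $w\phi(g)$ values of $r$ with $(r,s)\in\mathcal Q(N)$. For each of them and for its negative, group $l$ adds $b/N$ to the $q$-order modulo $p$. There are $\phi(N)$ pairs with $s=0$ and $2\phi(N/2)$ pairs with $s=\frac12$. The product has rational coefficients because Galois conjugation permutes its factors. This proves (1).

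Now fix $s$. The points of $Y_1(N)$ with $|j|_p>1$ and invariant $\pm s$ fill $\phi(g)$ punctured discs, indexed by the primitive $g$-th roots of unity $\xi^w$. Once $\xi$ is chosen, the disc is parametrized by
\begin{equation}\label{tate}
t\longmapsto(\mathbb G_m/t^{w\Z},\ \xi t^{ws}),\qquad0<|t|<1;
\end{equation}
see \cite[\S3.4]{Za2}. As $\ord_pj=-w\ord_pt$, part (2) follows.
\end{proof}

\subsection{Clusters and inertia}
We call the groups in Proposition \ref{newton}(3) \emph{clusters}. Each $(c,b)\in\mathcal E_p$ gives $\phi(g)$ clusters of size $b/g$. A cluster is \emph{simple} if $\mu=1$.

Up to scaling, every point $(Z,\wp,\wp',g_2)\in\C^4$ with $\wp'\Delta\ne0$ comes from some $(r,s,\tau)$. By Lemma \ref{det}, the polynomials $H$, $\partial H$, $\Delta-1$ and $X\wp'-1$ have no common zero in $\C^5$. Their degrees and logarithmic heights are $O(1)$. In a fixed number of variables, the arithmetic Nullstellensatz \cite[Theorem 1]{KPS} gives a B\'ezout identity whose degrees and logarithmic heights are polynomial in those of the data. So
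\begin{equation}\label{null}
\fD=A_1H+A_2\,\partial H+A_3(\Delta-1),\qquad A_i\in\Z[Z,\wp,\wp',1/\wp',g_2].
\end{equation}
Here $\fD$ is a positive integer depending only on $n$, and $\log\fD$ and the degrees and logarithmic heights of the $A_i$ are $O(1)$. We may assume that $(2n+1)!\mid\fD$ and that $\fD H$ and $\fD H/\gamma$ have integer coefficients. We call a prime \emph{admissible} if it does not divide $N\fD$.

Assume from now on that $N\ge5$. Then $X_1(N)$ is smooth and proper over $\Z[1/N]$, and \eqref{tate} describes the residue discs of its cusps \cite{KM}. Over $\Z[1/6N]$, let $\widetilde Y\to Y_1(N)$ be the $\bmu_{12}$-torsor of differentials with $\Delta=1$. It is finite \'etale over the curve $g_2^3-27g_3^2=1$. By \eqref{der}, $\partial$ is a nowhere vanishing vector field on $\widetilde Y$. The functions $\wp$ and $(\wp')^{\pm1}$ are regular on $\widetilde Y$, and so is $Z$, by \eqref{slope} and \eqref{add}.

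\begin{lemma}\label{inertia}
Fix a place of $\overline\Q$ over an admissible prime. A point of $\cZ$ with good reduction is the only point of $\cZ$ in its residue disc, and it is fixed by inertia. Inertia preserves each cluster. On a simple cluster it acts tamely, and a generator of tame inertia acts as a full cycle.
\end{lemma}

\begin{proof}
By \eqref{null}, the zero scheme of $H$ in $Y_1(N)$ is \'etale over $\Z[1/N\fD]$. This gives the first assertion. Each cluster is the root set of a factor of $\Theta_{r,s}$ over the unramified ring $\Z_p[\bmu_N]$. When $\mu=1$, this factor is an Eisenstein polynomial of degree prime to $p$.
\end{proof}

\section{Proof of the main theorem}\label{s3}

From here on $N$ is large, and $G$ denotes the image of $\mathrm{Gal}(\overline\Q/\Q)$ in the permutations of $\cZ$. By \eqref{DB} and $\Psi(N)>6N^2/\pi^2$,
\begin{equation}\label{size}
d=\tfrac1{24}k_n\Psi(N)+O(N),\qquad N^2/49\le d\ll N^2.
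\end{equation}
This section takes Theorems \ref{conn} and \ref{big} for granted. Both are proved in \S\ref{s5}.

\begin{theorem}\label{conn}
A function $\alpha:\cZ\to\Z$ is constant in each of the following cases.
\begin{itemize}
\item[(1)] It is invariant under all inertia groups over admissible primes.
\item[(2)] The group $G$ is transitive, and $\alpha$ is invariant under all inertia groups over admissible primes $p>(\log N)^5$.
\end{itemize}
\end{theorem}

The second statement concerns primes with very few clusters. If $N$ is odd, put $N^*=c_0N$, where $c_0$ is the largest odd integer at most $n$. If $N$ is even, put $N^*=nN/2$. Let $\kappa=2$ if $N^*$ is odd and $\kappa=1$ otherwise. Let $\cP$ be the set of admissible primes
\[
p=N^*-\kappa f,\qquad N/200\le f\le N/100.
\]
Only $O(\log N)$ primes are not admissible. So the prime number theorem, with its classical error term, gives $\#\cP\gg N/\log N$. We call the case ``$n=2$ and $N$ odd'' \emph{exceptional}.

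\begin{lemma}\label{top}
At a place over $p\in\cP$ there is a simple cluster of size $f$, and for its disc one can take $\xi=\pm1$. There is no other cluster, apart from one simple cluster of size $2f$ in the exceptional case.
\end{lemma}

\begin{proof}
Let $N$ be odd. If $cN-2b=ip$, then $i\equiv c\pmod 2$ and $c>i(c_0-\frac1{50})$. This leaves $(c,b)=(c_0,f)$, together with $(2,2f)$ when $n=2$. In both cases $g=1$.

Let $N$ be even. Then $cN/2-b=ip$ forces $i=1$ and $(c,b)=(n,\kappa f)$. Here $g\mid2p$, so $g=\kappa$. If $g=2$, then $w=N/2$ is odd and we can take $\xi=-1$.
\end{proof}

\begin{theorem}\label{big}
Suppose that $G$ is transitive and preserves a partition into blocks of size $\beta$. Suppose that, for at least a quarter of the primes in $\cP$, the inertia groups map every block to itself. Then $\beta\gg N^2/(\log N)^4$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
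\textbf{Step 1.} The group $G$ is transitive. Indeed, Theorem \ref{conn}(1) applies to the indicator function of an orbit.

\textbf{Step 2.} We show that $G$ is primitive. Consider a system of blocks of size $\beta\ge2$. A block moved by an inertia group contains no fixed point of that group. So if all clusters at a place are simple, the union of the moved blocks is a union of clusters. If inertia over $p\in\cP$ moves a block, Lemma \ref{top} therefore gives $\beta\mid f$, or $\beta\mid6f$ in the exceptional case.

We claim that $\beta\nmid6$ in the exceptional case. Choose an admissible prime $p\in(N/3,2N/5)$ with $p\equiv N\pmod4$ and $p\not\equiv-N\pmod3$. Its clusters are simple, of sizes $(N-p)/2$, $N-p$ and $N-2p$, and the sum of these sizes is prime to $6$. If $\beta\le6$, no cluster fits in a block, so every block meeting a cluster is moved. Then $\beta$ divides that sum, which proves the claim.

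Put $\beta'=\beta/\gcd(\beta,6)$ in the exceptional case and $\beta'=\beta$ otherwise. Then $\beta'\ge2$, and inertia over $p\in\cP$ preserves every block unless $p\equiv N^*\pmod{\kappa\beta'}$. If $\kappa\beta'=2$, then $N^*$ is even and this never happens. If $\kappa\beta'\ge3$, it happens for at most three quarters of $\cP$. For moduli below an absolute bound, this follows from the prime number theorem in progressions. For larger moduli up to $N^{1/2}$ it follows from the Brun--Titchmarsh inequality, and beyond that it is trivial.

Theorem \ref{big} now gives $\beta\gg N^2/(\log N)^4$. Inertia over an admissible prime $p$ moves at most $\sum_{\mathcal E_p}b\ll N^2/p$ points. For $p>(\log N)^5$ this is less than $\beta$, so no block is moved. By Theorem \ref{conn}(2) there is only one block.

\textbf{Step 3.} In a primitive group of degree $d$ that does not contain the alternating group, every non-trivial element moves at least $(\sqrt d-1)/2$ points. This is due to Bochert and Babai; see \cite{Ba} and \cite[\S\S5.3--5.4]{DM}. By Lemma \ref{top}, $G$ has a non-trivial element moving at most $3N/100$ points. By \eqref{size}, $G$ contains the alternating group.

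\textbf{Step 4.} Let $4\nmid N$. We find an odd permutation in $G$. If $N$ or $n$ is odd, then $\kappa=2$, and $f$ takes both parities as $p$ runs through $\cP$. By Lemma \ref{top}, the sign of a generator of inertia takes both values.

If $N\equiv2\pmod4$ and $n$ is even, use instead the admissible primes $p=(n-1)N/2-2f$, with $f$ in the same range. Then $\mathcal E_p$ consists of $(n-1,2f)$ and $(n,N/2+2f)$, together with $(2,4f)$ when $n=2$. The clusters are simple, of sizes $f$, $N/2+2f$ and $2f$ respectively. Again the sign changes with the parity of $f$.

\textbf{Step 5.} The fibres of $j$ on $\cZ$ form a system of blocks. At a place over $p\in\cP$, some points have bad reduction and others do not, so $j$ is not constant. By Step 2 it is injective. Hence $G$ is the Galois group of $\ell_{n,N}$ acting on its $d$ distinct roots.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
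Let $x\ne x'$ lie in $\cZ$. By double transitivity and Lemma \ref{top}, there is a place at which $j(x')$ is integral and $j(x)$ is not. So the two curves are not isogenous, and the first has no complex multiplication. Schneider's theorem shows that its $\tau$ is transcendental. The height is computed in Lemma \ref{height}.
\end{proof}

\section{Heights of the zeros}\label{s4}

\subsection{Local heights}
We work over a sufficiently large Galois number field $K$, with absolute values extending the usual ones on $\Q$. \emph{Every sum over places $v$ carries the weights $[K_v:\Q_v]/[K:\Q]$.} The residue characteristic of a finite place is denoted by $p$. Let $S$ consist of the infinite places and the places dividing $N\fD$. Put $\theta_v=1$ for infinite $v$ and $\theta_v=-\log|\fD|_v$ for finite $v$. Then
\begin{equation}\label{small}
\sum_v\theta_v\ll1,\qquad\sum_{p\mid N\fD}\frac{\log p}{p-1}\ll\log\log N.
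\end{equation}

For each point $y=(E,P)\in Y_1(N)(K)$ under consideration, we fix a lift to $\widetilde Y(K)$ and evaluate modular forms there. If $v$ is a place of bad reduction, write $E=\mathbb G_m/q^\Z$. Do the same for infinite $v$, with $\tau$ in the standard fundamental domain. In both cases put $J_v=-\log|q|_v$ and write $P=\xi q^{s_v}$ with $0\le s_v<1$. At places of good reduction put $J_v=s_v=0$. Then
\[
h(y):=\sum_vJ_v\ge1,
\]
and $h(y)$ differs from the Weil height of $j(y)$ by $O(1)$.

Let $\lambda_v$ be the N\'eron local height, normalized as in \cite[Chapter VI]{Si2}. Write
\[
\lambda_v(kP)=\tfrac12\overline B_2(ks_v)J_v+\lambda_v^*(kP),\qquad\overline B_2(s)=\sum_{i\ge1}\frac{\cos2\pi is}{\pi^2i^2}.
\]
The function $\overline B_2$ is positive definite, and it equals $\frac16-s(1-s)$ on $[0,1]$. We use the following standard facts for $Q=kP\ne0$; see \cite{Si2,BP}.
\begin{itemize}
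\item[(a)] $\sum_v\lambda_v(Q)=0$. The division polynomials $\psi_2=\pm\wp'$ and $\psi_3$ satisfy $\log|\psi_k(P)|_v=k^2\lambda_v(P)-\lambda_v(kP)$.
\item[(b)] For finite $v$, $\lambda^*_v(Q)$ is $-\log|t(Q)|_v$ if $Q$ lies in the formal group, with parameter $t$, and is $0$ otherwise. For infinite $v$, it is $\log^+(1/\mathrm{dist}(Q,\Lambda_\tau))+O(1)$.
\item[(c)] $\log^+|\wp(Q)|_v\ll\theta_v+J_v+|\lambda_v^*(Q)|$.
\end{itemize}
By (a) and (b), $\sum_v|\lambda_v^*(Q)|\ll h(y)$. Define
\[
\fm_v(y)=\theta_v+\log\max\big(1,|Z|_v,|\wp|_v,|\wp'|_v,|g_2|_v,|\psi_2|_v^{-1},|\psi_3|_v^{-1}\big).
\]
For $x\in\cZ$, the value $Z$ is a root of the monic polynomial $H/\gamma$. Hence
\begin{equation}\label{mv}
\fm_v(x)\ll\theta_v+J_v+\sum_{k=1}^3|\lambda_v^*(kP)|.
\end{equation}
For general $y$, the same bound holds for the entries other than $Z$. Moreover \eqref{slope}, \eqref{add}, (b) and (c) give $\log^+|Z|_v\ll\theta_v+J_v+\big|\log|N|_v\big|$. Thus
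\begin{equation}\label{mvgen}
\sum_v\fm_v(y)\ll h(y)+\log N.
\end{equation}

For the rest of this section, $x=(E,P)\in\cZ$ and $h=h(x)$.

\begin{lemma}\label{lower}
$h\gg\log N$.
\end{lemma}

\begin{proof}
The function $\Phi^N$ is rational on $E$, with divisor $N(-P)-N(0)$. Adjoining $\Phi$ therefore gives an isogeny $\pi:E'\to E$ of degree $N$. For $v\mid N$ let $\omega_v,\omega_v'$ be N\'eron differentials of semistable models, and write $\pi^*\omega_v=u_v\omega'_v$. The stable Faltings heights satisfy \cite[Lemma 5]{Fa1}
\begin{equation}\label{isog}
h_F(E)=h_F(E')+\tfrac12\log N+\sum_{v\mid N}\log|u_v|_v.
\end{equation}

Choose a coset of the formal group of $E$ containing neither $0$ nor $-P$. It is an open unit disc, with a coordinate $t$ for which $\omega_v/dt$ is a unit. We have $d\Phi/\Phi=(Z+\chi(z))\,dz$. By \eqref{add}, $|\Phi^{-1}d\Phi/dt|_v\le A_v$ on this disc, where $A_v\ge1$ and $\log A_v\ll\fm_v(x)$. So the Taylor series of $\Phi$ converges for $|t|<\rho:=p^{-1/(p-1)}/A_v$.

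This series defines a section of $\pi$ over the disc $|t|<\rho$. The preimage of our coset is a finite disjoint union of cosets of the formal group of $E'$, and the section lands in one of them. Its derivative has absolute value $|u_v|_v^{-1}$, so Schwarz's lemma gives $|u_v|_v\ge\rho$.

Finally, $h_F(E)\le h/12+O(1)$ and $h_F(E')\ge-O(1)$ by \cite{Si1}. With \eqref{small} and \eqref{mv}, formula \eqref{isog} yields $\log N\ll h+\log\log N$.
\end{proof}

\subsection{Where the height comes from}
Write $\|s\|$ for the distance from $s$ to $\Z$.

\begin{lemma}\label{equi}
For $1\le k\le N/\log N$,
\begin{equation}\label{star}
\sum_v|\lambda_v^*(kP)|\ll\delta^2h,\qquad\sum_v\overline B_2(ks_v)J_v\ll\delta^2h.
\end{equation}
For every interval $A\subset[0,\frac12]$, we have $\sum_{\|s_v\|\in A}J_v=(2|A|+O(\delta))h$.
\end{lemma}

\begin{proof}
Let $Q=kP$ and $M=\lfloor\log N\rfloor$. The points $Q,2Q,\dots,MQ$ are distinct. By (b), for $0<|i|<M$ we have $\lambda_v^*(iQ)\ge|\lambda_v^*(Q)|$ at finite places. The same holds at infinite places with a loss of $\log M+O(1)$. Since $\overline B_2$ is positive definite,
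\[
0=\sum_v\sum_{i\ne i'}\lambda_v((i-i')Q)\ge-\frac{Mh}{12}+M(M-1)\Big(\sum_v|\lambda^*_v(Q)|-\log M-O(1)\Big).
\]
With Lemma \ref{lower} this gives the first bound, and (a) gives the second.

M\"obius inversion expresses $\cos2\pi ks$ as a series in the $\overline B_2(iks)$ with coefficients $O(i^{-2})$. Hence $\sum_vJ_v\cos(2\pi ks_v)\ll\delta^2h$ for $1\le k\le1/\delta$. The last assertion follows from the Erd\H os--Tur\'an inequality, applied to the probability measure with masses $J_v/2h$ at $\pm s_v$.
\end{proof}

\begin{lemma}\label{sieve}
For an integer $Q\ge1$, let $V_Q$ be the set of finite places at which $Q$ divides a non-zero integer $N(2s_v-c)$ with $2-n\le c\le n$. Then $\sum_{v\in V_Q}J_v\ll h/Q$.
\end{lemma}

\begin{proof}
We may assume $Q\le nN$. At least $Q/20n$ residues $k$ modulo $N$ satisfy $kQ\equiv\rho\pmod N$ for some $\rho\in[0,Q/20n]$. The corresponding points $2kP$ include $M\ge Q/40n$ distinct points $P_1,\dots,P_M$.

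For $v\in V_Q$, write $N(2s_v-c)=Qu$, so that $|u|\le nN/Q$. Then $2ks_v\equiv\rho u/N\pmod1$. These numbers lie in an interval of length $\frac1{20}$, so $\overline B_2\ge\frac1{10}$ on their differences. Hence
\[
\sum_{i\ne i'}\lambda_v(P_i-P_{i'})\ge\Big(\frac{M^2}{20}-\frac M{12}\Big)J_v.
\]
At every other finite place the left side is at least $-MJ_v/12$. At infinite places, Elkies' inequality \cite[\S2]{BP} bounds it below by
\[
-\tfrac12M\log M-\tfrac1{12}M\log^+|j|_v-\tfrac{16}5M.
\]
Summing over $v$ gives $M^2\sum_{V_Q}J_v\ll M(h+\log N)\ll Mh$.
\end{proof}

We say that $v$ is \emph{regular for $x$} if $v\notin S$ and $x$ lies in a simple cluster at $v$.

\begin{proposition}\label{irreg}
The places which are not regular for $x$ contribute $O(\delta h)$ to $h$. Moreover, $\sum_{v\in S}\fm_v(x)\ll\delta h$.
\end{proposition}

\begin{proof}
By Lemma \ref{equi}, we need only consider places with $J_v>0$ and $\|2s_v\|\ge\delta$. At infinite places we may also assume $\delta J_v\ge2$. In \eqref{qexp} we then have $|W_k|_v\le e^{-\delta J_v/2}$, with geometric decay in $|k|$. Since $H(x)=0$, expanding the determinant and using Lemma \ref{const} gives
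\begin{equation}\label{near}
\prod_{c=2-n}^n\Big(\frac{|s_v-c/2|_v}{\max(1,|s_v|_v)}\Big)^{m(c)}\le\exp\big(O(\theta_v)-\delta J_v/2\big).
\end{equation}
At infinite places this yields $J_v\ll\delta^{-1}\log(1/\delta)$.

For finite $v$, let $Q_v$ be the largest power of $p$ dividing one of the integers $N(2s_v-c)$. Each quotient in \eqref{near} is at least $|2|_v/Q_v$. Hence
\begin{equation}\label{Jv}
J_v\ll\delta^{-1}(\theta_v+\log Q_v).
\end{equation}
If $v$ is not regular and $p\nmid\fD$, then $Q_v\ge p^2$. For $p\nmid N$ this follows from Proposition \ref{newton}. For $p\mid N$ it holds because \eqref{near} forces $|2s_v-c|_v<1$ for some $c$.

Consider the places where $Q_v\ge p^2$ and $Q_v>\delta^{-2}$. By Lemma \ref{sieve} they contribute $O(h\sum1/Q)$, where $Q$ runs over the perfect powers exceeding $\delta^{-2}$. This is $O(\delta h)$.

At the remaining places, either $p\mid\fD$ and $Q_v\le p$, or $p\le\delta^{-1}$ and $Q_v\le\delta^{-2}$. By \eqref{Jv} they contribute $O(\delta^{-3})$. Since $\delta^{-3}=\delta\log N\ll\delta h$, the first assertion follows. The second follows from it, \eqref{mv} and \eqref{star}.
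\end{proof}

\begin{lemma}\label{height}
Suppose that $G$ is transitive. Then $h=(12+O(\delta))\log N$. The places over admissible primes $p\le(\log N)^5$ contribute $O(\log\log N)$ to $h$.
\end{lemma}

\begin{proof}
For any prime $p$, put
\[
h_p=\frac1d\sum_{c=1}^n\ \sum_{0<2b<cN}\frac{N\phi(g)}g\,\ord_p(cN-2b)\log p.
\]
By \eqref{size} and $\ord_p((nN)!)\le nN/(p-1)$, we have $h_p\ll(\log p)/p$. For admissible $p$, transitivity and Theorem \ref{modp}(2) give $\sum_{v\mid p}J_v=h_p$. This proves the second assertion.

Proposition \ref{irreg} and \eqref{small} give $(1+O(\delta))h=\sum_ph_p+O(\log\log N)$. The weights $N\phi(g)/g$ sum to $\frac12k_n\Psi(N)+O(N)=12d+O(N)$. Also $\sum_{c,b}|\log((cN-2b)/N)|\ll N$. Hence $\sum_ph_p=12\log N+O(1)$.
\end{proof}

\section{The Hodge index theorem on $X_1(N)$}\label{s5}

\subsection{Adelic divisors}
We use the intersection pairing of integrable adelic divisors $\widehat D=(D,(g_v))$ on $X_1(N)$, divided by $[K:\Q]$. It is symmetric, and by \cite{CT},
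\begin{equation}\label{pair}
\widehat D\cdot\widehat D'=h_{\widehat D'}(D)+\sum_v\int g_v\,d\nu'_v.
\end{equation}
Here $\nu_v'$ is the curvature measure of $\widehat D'$ on the complex or Berkovich curve. When the supports are disjoint, $h_{\widehat D'}(D)=\sum_vg'_v(D)$.

\medskip
\noindent\textbf{Theorem B.} (\cite{Fa2,Hr}; see \cite[Theorem 1.3]{YZ} for the adelic form.) \emph{If $\deg D=0$, then $\widehat D^2\le0$.}
\medskip

To each point $y$ and place $v$ we attach an open disc $U_{y,v}$. It comes with a coordinate $t_{y,v}$ which vanishes at $y$ and maps it onto the unit disc. For $v\notin S$ we take the residue disc of $y$. For $v\in S$ we use the following lemma, proved in Appendix \ref{app}. Put $\fm_v'=\fm_v+\frac{\log p}{p-1}$ at finite places and $\fm'_v=\fm_v$ at infinite places.

\begin{lemma}\label{discs}
For $v\in S$ there is an embedded closed disc $\{|t_{y,v}|\le1\}$ in $Y_1(N)$, centred at $y$, such that $\big|\log|\partial t_{y,v}(y)|_v\big|\ll\fm_v'(y)$. On this disc $\log^+|j|_v\ll\fm'_v(y)$. The discs attached to the points of $\cZ$ are pairwise disjoint.
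\end{lemma}

Let $g_{y,v}=-\log|t_{y,v}|_v$ on $U_{y,v}$, and $g_{y,v}=0$ elsewhere. This defines an integrable adelic divisor $\widehat y$. Its curvature is a probability measure on the boundary of $U_{y,v}$. For $v\notin S$ it is the Dirac mass at the Gauss point of the smooth model.

Trivialize the normal bundle of $y$ by the tangent vector $\partial$. Then \eqref{pair} gives
\begin{equation}\label{G}
\widehat y\cdot\widehat y'=\sum_vG_v(y,y'),\qquad G_v(y,y)=-\log|\partial t_{y,v}(y)|_v.
\end{equation}
For $y\ne y'$ we have $G_v(y,y')\ge0$, with equality if the two discs are disjoint.

Let $v\notin S$. If $y$ has good reduction, then $G_v(y,y)=0$, because $\partial$ does not vanish modulo $v$. If $y\ne y'$ lie in one cusp disc, with the coordinate $t$ of \eqref{tate}, then
\begin{equation}\label{Gcusp}
G_v(y,y')=-\log|t(y)-t(y')|_v,\qquad G_v(y,y)=-\log|t(y)|_v-\tfrac16J_v(y).
\end{equation}
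For the second formula, note that $\partial t=q\,dt/dq=t/w$ for the canonical differential of the Tate curve. This has weight two, so normalizing to $\Delta=1$ multiplies its absolute value by $|q|_v^{-1/6}$.

Let $\widehat\jmath$ be the polar divisor of $j$, with Green functions $\log^+|j|_v$. It has degree $\Psi(N)/2$. It is pulled back from $\mathbb P^1$, so $\widehat\jmath^{\,2}=0$. In formula \eqref{pair} for $\widehat\jmath\cdot\widehat y$, a place $v\notin S$ contributes $J_v(y)$, and a place $v\in S$ contributes $O(\fm'_v(y))$. By \eqref{small} and \eqref{mvgen},
\begin{equation}\label{crude}
\widehat y^{\,2}\ge-O(h(y)+\log N),\qquad\widehat\jmath\cdot\widehat y\ll h(y)+\log N.
\end{equation}

\subsection{Connectedness}

\begin{lemma}\label{quad}
Let $0<s<1$ and $m\le(n+1)/2$. Put $\varrho(s)=(16n)^{-2}$ if $|s-\frac12|\le\frac1{4n}$, and $\varrho(s)=0$ otherwise. For real $\alpha_0,\dots,\alpha_{m-1}$,
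\[
\sum_{l,l'}\min(s+l,s+l')\,\alpha_l\alpha_{l'}\ge\big(s(1-s)+\varrho(s)\big)\sum_l\alpha_l^2.
\]
\end{lemma}

\begin{proof}
Put $T_l=\sum_{i\ge l}\alpha_i$, $T_m=0$ and $R_l=sT_l+(1-s)T_{l+1}$. The left side equals
\[
\sum_{l<m}\big(sT_l^2+(1-s)T_{l+1}^2\big)=s(1-s)\sum_l\alpha_l^2+\sum_lR_l^2.
\]
We have $T_l=s^{-1}\sum_{0\le i<m-l}(1-1/s)^iR_{l+i}$. If $|s-\frac12|\le\frac1{4n}$, then $s^{-1}\le4$ and $|1-1/s|^i\le2$ for $i<m$. In Euclidean norms, it follows that $\|\alpha\|\le2\|T\|\le16n\|R\|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{conn}]
Replacing $\alpha$ by $d\alpha-\sum_x\alpha(x)$, we may assume that its sum is zero. We must show that $\alpha=0$. By Theorem B and \eqref{G},
\[
\sum_v\Sigma_v\le0,\qquad\Sigma_v:=\sum_{x,x'\in\cZ}\alpha(x)\alpha(x')G_v(x,x').
\]
Call $v$ \emph{useful for $x$} if it is regular for $x$ and, in case (2), lies over a prime $p>(\log N)^5$. By Proposition \ref{irreg}, and Lemma \ref{height} in case (2), the other places contribute $O(\delta h(x))$ to $h(x)$.

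\textbf{Step 1.} For $v\in S$ the discs are disjoint, so only diagonal terms occur. Lemma \ref{discs}, Proposition \ref{irreg} and \eqref{small} give
\[
\sum_{v\in S}\Sigma_v\ll\delta\sum_x\alpha(x)^2h(x).
\]

\textbf{Step 2.} Let $v\notin S$. By Lemma \ref{inertia}, the points with good reduction contribute nothing. By Proposition \ref{newton}, distinct zeros in one cusp disc satisfy $|t(x)-t(x')|_v=\max(|t(x)|_v,|t(x')|_v)$. So by \eqref{Gcusp} this disc contributes
\begin{equation}\label{disc}
\frac1w\sum_{x,x'}\alpha(x)\alpha(x')\min(J_v(x),J_v(x'))-\frac16\sum_x\alpha(x)^2J_v(x).
\end{equation}
The first sum is non-negative, because $\min$ is a positive semidefinite kernel.

The place $v$ is useful either for all zeros in the disc or for none. Suppose that it is useful. By Lemma \ref{inertia}, $\alpha$ has a constant value $\alpha_l$ on cluster $l$. This cluster has $w(s+l)$ points, each with $J_v=(\log p)/(s+l)$. Hence the first term of \eqref{disc} is $w\log p\sum_{l,l'}\min(s+l,s+l')\alpha_l\alpha_{l'}$, while
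\[
\sum_x\alpha(x)^2J_v(x)=w\log p\sum_l\alpha_l^2.
\]
By Lemma \ref{quad}, \eqref{disc} is at least $\sum_x\alpha(x)^2(\varrho(s)-\overline B_2(s))J_v(x)$.

\textbf{Step 3.} Adding up, we obtain
\[
0\ge\sum_x\alpha(x)^2\Big(\sum_v\big(\varrho(s_v)-\overline B_2(s_v)\big)J_v(x)-O(\delta h(x))\Big).
\]
By Lemma \ref{equi}, the bracket is at least $\big(\frac1{512n^3}-O(\delta)\big)h(x)$. This is positive for large $N$, so $\alpha=0$.
\end{proof}

\subsection{Hecke translates of a block}

\begin{proof}[Proof of Theorem \ref{big}]
\textbf{Step 1.} Let $v$ lie over one of the primes in the hypothesis. The cluster of size $f$ from Lemma \ref{top} is an inertia orbit, so it lies in a single block. There are $d/\beta$ blocks. Hence some block $A$ contains this cluster for all $v$ in a set $V_A$ of total weight
\[
\sum_{v\in V_A}1\ge\frac\beta d\cdot\frac{\#\cP}4\gg\frac{\beta}{N\log N}.
\]

Put $M=(\log N)^3$, and let $R$ be the number of primes $\ell\in[M,2M]$ not dividing $N$. Then $R\ge(\log N)^2$. Let $\cY\subset Y_1(N)$ be the set of points $(E/C,P\bmod C)$, where $(E,P)\in A$ and the order of the subgroup $C$ is one of these primes. Then $\#\cY\le3MR\beta$.

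An isogeny of degree $\ell$ changes the Faltings height by at most $\frac12\log\ell$. So Lemma \ref{height} and \cite{Si1} give $h(y)\ll\log N$ for $y\in\cY$. Put $\widehat D=\sum_{y\in\cY}\widehat y$, and apply Theorem B to $\widehat D-\frac{2\#\cY}{\Psi(N)}\widehat\jmath$. We get $\widehat D^2\le\frac{4\#\cY}{\Psi(N)}\widehat D\cdot\widehat\jmath$. By \eqref{crude},
\begin{equation}\label{upper}
\sum_{y\ne y'}\widehat y\cdot\widehat y'\ll MR\beta\log N+\frac{(MR\beta)^2\log N}{N^2}.
\end{equation}

\textbf{Step 2.} Fix $v\in V_A$. In the disc of its cluster we have $\xi^\ell=\xi$. So dividing the point with parameter $t$ by the subgroup $\bmu_\ell$ gives the point of \emph{the same disc} with parameter $t^\ell$.

At least $R/2$ of our primes $\ell$ do not divide $f$. As $\ell$ runs over them and $t$ runs over the cluster, the parameters $t^\ell$ are pairwise distinct. For different $\ell$ their absolute values differ, and for a fixed $\ell$ this follows from the last statement of Proposition \ref{newton}.

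Thus the disc contains at least $fR/2$ points $y\in\cY$ with $-\log|t(y)|_v\ge(M\log p)/f$. By \eqref{Gcusp},
\[
\sum_{y\ne y'}G_v(y,y')\gg fR^2M\log p\gg R^2MN\log N.
\]
All off-diagonal local terms are non-negative. Summing over $V_A$ therefore gives $\sum_{y\ne y'}\widehat y\cdot\widehat y'\gg R^2M\beta$. Comparison with \eqref{upper} yields
\[
1\ll\frac{\log N}R+\frac{M\beta\log N}{N^2}.
\]
The first term is at most $1/\log N$ and can be absorbed. Hence $\beta\gg N^2/(\log N)^4$.
\end{proof}

\appendix
\section{Proof of Lemma \ref{discs}}\label{app}

The functions $(Z,\wp,\wp',g_2)$ embed $\widetilde Y_\Q$ as a closed curve in $\mathbb A^4$, tangent to the vector field \eqref{der}. This field does not depend on $N$. We obtain the discs from its flow, as in the study of $p$-adic sizes of leaves in \cite{Bo2}. Fix $v\in S$, let $\tilde y$ be the chosen lift of $y$, and write $\fm'=\fm'_v(y)$. Call a radius $\rho<1$ \emph{acceptable} if $\log(1/\rho)\ll\fm'$.

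\textbf{Step 1.} The flow $\varphi_{\tilde y}(T)=\exp(T\partial)\tilde y$ is analytic on a closed disc of acceptable radius, and its coordinates are bounded there by $\exp(O(\fm'))$. For infinite $v$ this is Cauchy's existence theorem. For finite $v$, note that $\partial^k$ of a coordinate is a polynomial of degree at most $2k+4$ with coefficients in $6^{-k}\Z$, and that $|k!|_v\ge p^{-k/(p-1)}$. The flow stays in $\widetilde Y$. Since $j=1728g_2^3$ there, the bound for $j$ follows.

\textbf{Step 2.} Let $F$ be one of $\psi_2,\psi_3,g_2,g_3,H$. On a smaller disc of acceptable radius, Cauchy's estimates give
\begin{align*}
|F(\varphi_{\tilde y}(T))-F(\tilde y)|_v&\le e^{O(\fm')}|T|_v,\\
|F(\varphi_{\tilde y}(T))-F(\tilde y)-T\,\partial F(\tilde y)|_v&\le e^{O(\fm')}|T|_v^2.
\end{align*}
At $\tilde y$, the numbers $|\psi_2|_v$, $|\psi_3|_v$ and $\max(|\partial g_2|_v,|\partial g_3|_v)$ are at least $e^{-O(\fm')}$; the last bound uses $\Delta=1$. The same lower bound holds for $|1-\epsilon|_v$ when $1\ne\epsilon\in\bmu_{12}$. By \eqref{null}, it also holds for $|\partial H|_v$ when $y\in\cZ$.

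So there is an acceptable radius $\rho_1$ such that, for $0<|T|_v\le\rho_1$:
\begin{itemize}
\item[(i)] $\varphi_{\tilde y}(T)\ne\epsilon\tilde y$ for all $\epsilon\in\bmu_{12}$;
\item[(ii)] $H(\varphi_{\tilde y}(T))\ne0$ if $y\in\cZ$.
\end{itemize}
For $\epsilon=1$, (i) follows from the estimate for $g_2$ or $g_3$. For $\epsilon\ne1$, use the function $\psi_2^3/\psi_3$. It has weight one, so $\epsilon$ multiplies it by $\epsilon$, whereas its relative change along the flow is at most $e^{O(\fm')}|T|_v$.

\textbf{Step 3.} Put $\rho_y=\rho_1/3$ if $v$ is infinite. If $v$ is finite, put $\rho_y=\rho_1$; we may take this radius in $|K_v^\times|$ after enlarging $K$.

Suppose that $\varphi_{\tilde y}(T)$ and $\varphi_{\tilde y'}(T')$ have the same image in $Y_1(N)$, where $|T|_v\le\rho_y$ and $|T'|_v\le\rho_{y'}\le\rho_y$. Since $\partial$ has weight two, there is $\epsilon\in\bmu_{12}$ with
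\[
\varphi_{\tilde y}(T)=\epsilon\varphi_{\tilde y'}(T')=\varphi_{\epsilon\tilde y'}(\epsilon^{-2}T').
\]
Hence $\epsilon\tilde y'=\varphi_{\tilde y}(T-\epsilon^{-2}T')$, and $|T-\epsilon^{-2}T'|_v\le\rho_1$.

If $y=y'$, then (i) gives $T=\epsilon^{-2}T'$ and $\epsilon\tilde y=\tilde y$. The action is free, so $\epsilon=1$ and $T=T'$. The map from $\{|T|_v\le\rho_y\}$ to $Y_1(N)$ is thus injective and \'etale, hence an embedding. If $y,y'\in\cZ$, then (ii) gives $T=\epsilon^{-2}T'$, and so $y=y'$. This proves disjointness. Finally, rescale $T$ to a coordinate $t_{y,v}$ on the unit disc. Then $|\partial t_{y,v}(y)|_v=1/\rho_y$, as required. \qed

\end{document}
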